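# Spin revivals in a trapped spin-orbit coupled Fermi gas with interactions and a Zeeman field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a polarized Fermi gas in a harmonic trap after spin-orbit coupling is suddenly turned on. The resulting magnetization revivals and spin helix have been known exactly only when the Zeeman field and the interactions both vanish. Starting from the many-body Schrödinger equation, we solve the problem with both present, at any temperature, in the limit of a large cloud. Each atom performs a quantum walk of Landau–Zener transitions while acquiring a self-consistent Hartree phase. We give explicit formulas for every revival when either effect acts alone, and for the first revival when they act together. The Zeeman field destroys the revivals once it reaches the geometric mean of the trap frequency and the Doppler width. Interactions destroy them in a thermal gas, but merely delay them in a two-dimensional gas with small recoil at zero temperature.

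## I. Introduction

Raman lasers allow spin-orbit coupling to be switched on in an atomic Fermi gas much faster than the atoms move [1]. In a harmonic trap, the magnetization lost after such a quench comes back. Stanescu, Zhang and Galitski found these revivals at zero temperature [2]. Natu and Das Sarma solved the non-degenerate gas exactly and showed that a spin helix forms halfway between revivals [3]. Their solution requires the Zeeman field and the interactions to vanish. They treated these two terms by integrating a collisionless Boltzmann equation numerically.

Later work has not, to our knowledge, removed either restriction from the exact solution. Radić, Natu and Galitski studied the uniform interacting gas numerically [4]. For the equivalent problem of a field gradient in one dimension, Xu, Gu and Mueller used Hartree–Fock and variational approximations [5], and Koller *et al.* used approximate spin models [6]. Without interactions, each atom realizes the quantum Rabi model, whose dynamics has been studied in adiabatic and Floquet approximations [7]. Landau–Zener transitions have been observed and analyzed in spin-orbit coupled condensates [8].

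Here we obtain a solution that includes both terms to all orders. It becomes exact when the level spacing of the trap is small compared with the energy of an atom. We derive it from the many-body Hamiltonian, so neither a Boltzmann equation nor the absence of collisions is assumed.

Several of our tools are adapted from earlier work. The treatment of one level crossing follows Hagedorn and Joye [9], and successive crossings are combined as in Landau–Zener–Stückelberg interferometry [10]. The compactness argument is a form of velocity averaging [11]. The many-body estimate uses the excitation counting of Benedikter, Porta, Schlein and collaborators [12], supplemented by a time average because our interaction has short range.

Section II defines the model. Section III solves the motion of one atom with and without the Zeeman field. Section IV states the solution of the interacting gas, works out its consequences, and completes the proof. Section V summarizes the results and their limits.

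## II. Setup

We consider spin-½ fermions in an isotropic trap of frequency $\omega$ in $d=1,2$ or $3$ dimensions. The pancake of Ref. [3] is $d=2$. The Raman beams add the terms $\hbar k_Rp_x\sigma_3/m$ and $\hbar\Omega_R\sigma_1$. The gas starts polarized along $\sigma_1$, which is called $\sigma_z$ in Ref. [3]. We label the eigenstates of $\sigma_3$ by $\sigma=\pm$.

Let $E_*$ be $k_BT$ for a thermal gas, or the Fermi energy for a degenerate one. We measure energy in $E_*$, time in $1/\omega$, momentum in $\sqrt{mE_*}$ and length in $\sqrt{E_*/m\omega^2}$. Up to a constant, the one-body Hamiltonian is

$$
H=H_0+\sqrt h\,b\,\sigma_1,\qquad H_0=\tfrac12(\mathbf p+\kappa\sigma_3\mathbf e_x)^2+\tfrac12 r^2, \tag{1}
$$

where

$$
h=\frac{\hbar\omega}{E_*},\qquad \kappa=\frac{\hbar k_R}{\sqrt{mE_*}},\qquad b=\sqrt h\,\frac{\Omega_R}{\omega}.
$$

The number $h$ plays the role of Planck's constant, and $\varepsilon=(2\pi h)^d$ is the volume of a phase-space cell.

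The interaction is

$$
\mathcal H_{\rm int}=hg\varepsilon\int d\mathbf r\;\tilde\psi_+^\dagger\tilde\psi_-^\dagger\tilde\psi_-\tilde\psi_+,\qquad \tilde\psi=\Pi\psi,\qquad \Pi=e^{-H_0/2\Lambda}. \tag{2}
$$

The operator $\Pi$ regularizes the contact interaction at the energy $\Lambda$. Our limiting formulas converge as $\Lambda\to\infty$.

The initial state is the ideal polarized gas, with one-body density matrix

$$
\gamma_0=f(H_{\rm osc})\,|{\uparrow}\rangle\langle{\uparrow}|,\qquad H_{\rm osc}=\tfrac12(p^2+r^2),\qquad |{\uparrow}\rangle=\tfrac1{\sqrt2}(|+\rangle+|-\rangle).
$$

Here $f$ is a Fermi function at any $T\ge0$, or its Boltzmann limit. We also write $f(z)$ for its classical value at $z=(\mathbf r,\mathbf p)$, and $\langle\cdots\rangle_f$ for the normalized average with this weight. The mean atom number is $N\simeq\varepsilon^{-1}\int f\,dz$, and the scaled initial density is $\rho_0(\mathbf r)=\int f\,d\mathbf p$. The mean-field energy at the trap center, in units of $\hbar\omega$, is $\tilde g=g\rho_0(0)$.

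Let $\gamma(t)$ be the exact one-body density matrix. For a bounded continuous function $\varphi$, define

$$
\mathcal M_q[\varphi](t)=\frac2N\int d\mathbf r\;\varphi(\mathbf r)\,e^{iqx/h}\,\gamma_{+-}(\mathbf r,\mathbf r;t). \tag{3}
$$

The magnetization per atom is $M=\mathrm{Re}\,\mathcal M_0[1]$. For $q\neq0$, Eq. (3) measures the local amplitude of a helix with wave number $q/h$.

We take $h\to0$ with $\kappa>0$, $b$, $g$, $\Lambda$ and $f$ fixed. The proofs also allow $b$ to tend to its limit with $h$, so the case $b=0$ covers every fixed ratio $\Omega_R/\omega$.

This limit is the one relevant to Raman experiments. The values quoted in Ref. [3] for $^6$Li are $T\sim1\,\mu$K, $\omega\sim2\pi\times100$ Hz and a helix wavelength of $0.5\,\mu$m. They give $h\approx0.005$ and $\kappa\approx0.9$, and $b=1$ then means $\Omega_R\approx14\,\omega$.

Throughout, times lie in a fixed bounded interval. The constants $C,c>0$ are independent of $h$ and of the time step $\tau$ used in Sec. IV.

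## III. Non-interacting limit

### A. $\Omega_R=0$

Write $U_0(t)=e^{-iH_0t/h}$. Since

$$
H_0=e^{-i\kappa x\sigma_3/h}H_{\rm osc}\,e^{i\kappa x\sigma_3/h},
$$

the operator $U_0(2\pi)$ is a constant phase. Likewise, $U_0(\pi)$ is a constant phase times $e^{-2i\kappa x\sigma_3/h}$ times spatial inversion. These two facts give the revival and the helix of Refs. [2,3].

To go further we use wave packets. A packet with center $(\mathbf r_0,\mathbf p_0)$ and Schwartz profile $\eta$ is

$$
h^{-d/4}\,\eta\big((\mathbf r-\mathbf r_0)/\sqrt h\big)\,e^{i\mathbf p_0\cdot(\mathbf r-\mathbf r_0)/h}.
$$

On such a packet we write $x=x_0+\sqrt h\,X$ and $p_x=p_{0x}+\sqrt h\,Q$, with $[X,Q]=i$. Packets with different centers become orthogonal as $h\to0$.

The propagator $U_0$ moves the center classically. Up to a phase, it changes the profile in a way independent of $h$. For spin $\sigma$, the coordinate

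$$
\zeta=x+i(p_x+\sigma\kappa)
$$

obeys $\dot\zeta=-i\zeta$. The radius $R=|\zeta|$ and the classical value $E$ of $H_0$ are conserved.

Let $|z,\sigma\rangle$ be the oscillator coherent state with center $z$ and spin $\sigma$. A polarized atom at $z$ is a superposition of two such packets, with coordinates $\zeta_\pm$ and radii $R_\pm$.

### B. $\Omega_R\ne0$

For later use we include a potential

$$
V(t)=g\,\Pi\,u(\mathbf r,t)\,\Pi,\qquad u=\mathrm{diag}(u_+,u_-),
$$

with $u_\pm$ real, bounded and measurable. Let $U(t,t')$ be the propagator of $H+hV$, and put $U(t)=U(t,0)$.

The two spin states are degenerate at $p_x=0$. An orbit with $R<\kappa$ never reaches this line. An orbit with $R>\kappa$ crosses it at $x=\pm x_c$, where $x_c=\sqrt{R^2-\kappa^2}$.

The crossings cut the orbit into a long arc L, on which $\sigma p_x<0$, and a short arc S. These take the times $\pi\pm2\vartheta$, where $\sin\vartheta=\kappa/R$. Define the Landau–Zener probability

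$$
P(R)=\exp\left(-\frac{\pi b^2}{\kappa\sqrt{R^2-\kappa^2}}\right). \tag{4}
$$

A *path* follows the classical motion and makes one of the following choices at each crossing. It carries an integer index $j$, initially zero.

| Passage | Spin | Factor | Change of $j$ |
|---|---|---|---|
| L→S or S→L | kept | $\sqrt P$ | $0$ |
| L→L | flipped | $+\sqrt{1-P}$ | $+1$ |
| S→S | flipped | $-\sqrt{1-P}$ | $-1$ |

A flip preserves $(\mathbf r,\mathbf p)$ and $E$, and multiplies $\zeta$ by $e^{\pm2i\vartheta}$. All paths of index $j$ therefore end with spin $(-1)^j\sigma$ at

$$
\zeta(t)=\zeta(0)\,e^{-it+2ij\vartheta}. \tag{5}
$$

This map preserves phase-space volume. The transverse motion is unaffected.

Two paths with the same start and the same $j$ share their last arc and the time of their last crossing. Suppose they contain $m_L$ long and $m_S$ short complete arcs. The index fixes $m_L-m_S$, and the elapsed time then fixes $m_L+m_S$. Hence *they differ only in the order of their arcs*.

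With $\chi=e^{-E/\Lambda}$, define

$$
K^j_\sigma(z,t)=\sum_{\text{paths of index }j}\Big(\prod\text{factors}\Big)\exp\Big[-ig\chi\int_0^t u_{\sigma(t')}(\mathbf r(t'),t')\,dt'\Big], \tag{6}
$$

$$
A_\sigma(z,t)=K^0_\sigma(z,t)\,e^{-i\lambda_\sigma},\qquad \lambda_\sigma=\frac{\sigma b^2}{2\kappa}\,\mathrm{p.v.}\!\int_0^t\frac{dt'}{p_x(t')}. \tag{7}
$$

The sum (6) is finite. The principal value in Eq. (7) is taken along the path with no flips.

**Lemma 1.** *For fixed $t$ and almost every $z$,*

$$
U(t)|z,\sigma\rangle=A_\sigma\,U_0(t)|z,\sigma\rangle+\sum_{j\ne0}K^j_\sigma\Psi^j+o(1).
$$

*Here $\Psi^j$ is a normalized packet at the endpoint of the paths of index $j$, whose profile is independent of $h$ up to a phase.*

*Proof.* **The potential.** On a packet, $V$ acts as the number $g\chi u_\sigma+o(1)$ whenever the center is a Lebesgue point of $u(\cdot,t)$. The maps (5) preserve volume, so for almost every $z$ this holds at almost every time on every path. By Duhamel's formula and dominated convergence, including $V$ in the construction below only adds the phase in Eq. (6).

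**Between crossings.** Let $\Psi(t)$ be a packet of spin $\sigma$ evolving under $U_0$, and let $p(t)$ be its central momentum along $x$. Consider

$$
e^{-i\lambda}\left[1+\frac{\sigma\sqrt h\,b}{2\kappa}\Big(\frac1p-\frac{\sqrt h\,Q}{p^2}\Big)\sigma_1\right]\Psi,\qquad \dot\lambda=\frac{\sigma b^2}{2\kappa p}. \tag{8}
$$

The two spin blocks of $H_0$ differ by $2\kappa p_x$, and

$$
p_x\Big(\frac1p-\frac{\sqrt h\,Q}{p^2}\Big)=1-\frac{hQ^2}{p^2}.
$$

Applying $i\partial_t-H/h$ to Eq. (8) therefore leaves a remainder of norm $O(\sqrt h/p^2)$ as long as $|p|\ge\sqrt h$.

Exclude a window $|t-t_c|<Y\sqrt h$ around each crossing time $t_c$. The integrated remainder is then $O(1/Y)$, and so is the $\sigma_1$ term in Eq. (8). Outside the windows, the packet thus acquires only the phase $\lambda$.

**At a crossing.** Take the crossing at $x=x_c$ and set $t=t_c+\sqrt h\,y$. For fixed $Y$, up to a common phase and an error $O(\sqrt h)$, the profile obeys

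$$
i\partial_y\eta=(x_cX+\kappa Q\sigma_3+b\sigma_1)\,\eta .
$$

In the interaction picture with respect to the first two terms, the $+-$ element of the coupling is

$$
b\,e^{i\kappa Q^2/x_c}\,e^{-i\kappa x_c(y-Q/x_c)^2}.
$$

Put $\eta_\pm=Z^{\pm1}\xi_\pm$ with $Z=e^{i\kappa Q^2/2x_c}$. For each $Q$, the spinor $\xi$ then solves the Landau–Zener problem with its time origin shifted by $Q/x_c$.

By the standard solution of that problem [10], the transfer matrix from $y=-Y$ to $y=Y$ is

$$
\begin{pmatrix}\sqrt P&c_Y\\-\bar c_Y&\sqrt P\end{pmatrix}+o(1)\quad(Y\to\infty),\qquad |c_Y|^2=1-P, \tag{9}
$$

with $c_Y$ independent of the shift. Dominated convergence in $Q$ makes the error small in norm.

**Combining crossings.** The symmetry $J:(x,\sigma)\to(-x,-\sigma)$ of $H$ exchanges the two crossing points. Applying $J$ after each complete arc, we may regard every crossing as occurring at $x_c$. There L→L has amplitude $c_Y$ and S→S has amplitude $-\bar c_Y$.

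Let $U_L$ and $U_S$ denote evolution by $U_0$ along an arc, followed by $J$. Apart from phases $\lambda$ that depend only on the type of arc, the two arcs act on $\xi$ as

$$
T_L=ZU_LZ,\qquad T_S=Z^{-1}U_SZ^{-1}.
$$

Now $U_SU_L=U_0(2\pi)$ is a constant phase. Hence $T_S$ is a phase times $T_L^{-1}$, and the two commute.

All paths of index $j$ therefore produce the same packet, with the same factor $e^{ij\arg c_Y}$. Their relative weights are those in Eq. (6). For $j=0$ the common packet is that of the path without flips, and the symmetric windows give the principal value in Eq. (7). Let $h\to0$ and then $Y\to\infty$. ∎

We now average over the gas. Put $\gamma_*(t)=U(t)\gamma_0U(t)^\dagger$, and define the $2\times2$ matrix

$$
\rho^h(\mathbf r,t)=\varepsilon\,(\Pi\gamma_*\Pi)(\mathbf r,\mathbf r).
$$

Define also the distribution

$$
F_\sigma(z',t)=\tfrac12\sum_j f(z)\,|K^j_{\sigma'}(z,t)|^2, \tag{10}
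$$

where $\sigma'=(-1)^j\sigma$ and $z$ is the starting point whose paths of index $j$ end at $z'$.

**Lemma 2.** *As $h\to0$, the following hold for $\gamma_*$.*

*(a) At fixed $t$, weakly in $\mathbf r$,*

$$
\rho^h_{\sigma\sigma}\to\int\chi F_\sigma\,d\mathbf p,\qquad e^{2i\kappa x/h}\rho^h_{+-}\to0 .
$$

*(b) $M(t)\to0$ at every fixed $t\notin2\pi\mathbb Z$.*

*(c) For integer $l\ge0$ and real $s$,*

$$
\mathcal M_{q_l}[\varphi](l\pi+hs)\to\Big\langle\varphi\big((-1)^l\mathbf r\big)\,A_+(z,l\pi)\,\overline{A_-(z,l\pi)}\;e^{-2i\kappa p_xs}\Big\rangle_f, \tag{11}
$$

*where $q_l=0$ for even $l$ and $q_l=4\kappa$ for odd $l$.*

*Proof.* The operator $\varepsilon^{-1}\int dz\,f(z)\,|z,\uparrow\rangle\langle z,\uparrow|$ is diagonal in the oscillator shells. Its eigenvalue on shell $k$ is the mean of $f(hy)$ over a Gamma distribution of $y$ with shape $k+d$. This distribution concentrates, so the operator differs from $\gamma_0$ by $o(N)$ in trace norm. By dominated convergence, it suffices to apply Lemma 1 to a single $z$.

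A cross term between two packets survives only if their $\zeta$ coordinates differ by a prescribed constant. That constant is $0$ for a density and $i(2\kappa-q)$ for $\mathcal M_q$. For distinct labels $(\sigma,j)$ and $(\sigma',j')$, the difference is $e^{-it}D$, with

$$
D=\zeta_\sigma e^{2ij\vartheta_\sigma}-\zeta_{\sigma'}e^{2ij'\vartheta_{\sigma'}}.
$$

This is a real-analytic function of $(x,p_x)$ on a connected domain. Unless $j=j'=0$, it is not constant:

- If $\sigma=\sigma'$, it depends on $\arg\zeta_\sigma$.
- If $\sigma=+$, $\sigma'=-$ and $j\ne j'$, it approaches $2i\kappa[1+(j-j')\zeta/|\zeta|]$ at infinity.
- If $\sigma=+$, $\sigma'=-$ and $j=j'\ne0$, it equals $2i\kappa e^{2ij\vartheta}$ on the line $p_x=0$.

The level sets of $D$ thus have measure zero. Only the pair with $j=j'=0$ can interfere, and for it the difference is $2i\kappa e^{-it}$. This proves (a) and (b).

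At $t=l\pi$, the form of $U_0(l\pi)$ given in Sec. III A yields Eq. (11) for $s=0$. During a further time $hs$, each packet only acquires the phase $e^{-iEs}$. Since $E_+-E_-=2\kappa p_x$, this proves (c). ∎

We denote the limiting shape of the $n$th revival by

$$
M_n(s)=\lim_{h\to0}M(2\pi n+hs).
$$

For $g=0$ it can be evaluated in closed form. If $R>\kappa$, the principal value over a full period vanishes. The amplitude $A_\sigma(z,2\pi n)$ is then the return amplitude after $2n$ steps of the walk

$$
W(\theta)=\begin{pmatrix}\sqrt{1-P}\,e^{i\theta}&\sqrt P\\ \sqrt P&-\sqrt{1-P}\,e^{-i\theta}\end{pmatrix},
$$

where $\theta$ is conjugate to $j$.

The matrix $W^2$ has unit determinant and diagonal entries $\cos\mu\pm i(1-P)\sin2\theta$, where $\sin^2(\mu/2)=(1-P)\sin^2\theta$. The diagonal entries of $W^{2n}$ are therefore $\cos n\mu$ plus a term odd in $\theta$. Averaging

$$
\cos n\mu={}_2F_1\big(-n,n;\tfrac12;\sin^2(\mu/2)\big)
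$$

over $\theta$, term by term, gives

$$
a_n(R)={}_2F_1(-n,n;1;1-P)=\tfrac12\big[\mathcal L_n(2P-1)+\mathcal L_{n-1}(2P-1)\big], \tag{12}
$$

where $\mathcal L_n$ is the Legendre polynomial. Such polynomials are familiar from return probabilities of quantum walks [13].

If $R<\kappa$, Eq. (7) gives the pure phase $a_n=P(R)^n$, where Eq. (4) is continued by $\sqrt{R^2-\kappa^2}=i\sqrt{\kappa^2-R^2}$. In both cases $a_1=P$. Therefore

$$
M_n(s)=\mathrm{Re}\,\big\langle a_n(R_+)\,\overline{a_n(R_-)}\;e^{-2i\kappa p_xs}\big\rangle_f\qquad(g=0). \tag{13}
$$

Since $R_++R_-\ge2\kappa$, at least one factor has the form (12) for almost every atom. That factor tends to zero as $n\to\infty$ at fixed $b\ne0$, and as $b\to\infty$ at fixed $n\ge1$. Thus $M_n\to0$ in either limit, with no residual magnetization.

The controlling parameter is

$$
\frac{b^2}{\kappa}=\frac{\Omega_R^2}{\omega k_Rv},\qquad v=\sqrt{E_*/m}.
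$$

The revivals are lost at $\Omega_R\sim\sqrt{\omega k_Rv}$. This lies far below the scale $k_Rv$ obtained in Ref. [3] by comparing the Zeeman and spin-orbit fields.

## IV. Interactions

### A. Solution

We close the path sum by letting each spin component move in the density of the other:

$$
u_\sigma=\rho_{-\sigma},\qquad \rho_\sigma(\mathbf r,t)=\int d\mathbf p\;\chi\,F_\sigma(\mathbf r,\mathbf p,t). \tag{14}
$$

**Theorem.** *Equations (6), (10) and (14) have a unique solution bounded on every finite time interval. This also holds for $\Lambda=\infty$, and the solution converges as $\Lambda\to\infty$. For every finite $\Lambda$, the exact many-body evolution under Eqs. (1) and (2) obeys statements (b) and (c) of Lemma 2, with $A_\sigma$ computed from this solution.*

We first prove the statements about Eq. (14). The points connected by Eq. (5) form a chain labeled by $j$. Between crossings, the amplitudes on this chain only acquire phases. At a crossing, two of them are mixed by an orthogonal matrix. The amplitudes $K$ therefore form a unitary matrix.

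On the shell of energy $E$ we have $f\le Ce^{-cE}$. Unitarity gives $F_\sigma\le Ce^{-cE}$, and Duhamel's formula gives, for two potentials $u$ and $u'$,

$$
|F_\sigma-F'_\sigma|\le Ce^{-cE}\int_0^t\|u-u'\|_\infty\,dt'.
$$

After integration over $\mathbf p$, this shows that Picard iteration converges to a unique solution, uniformly in $\Lambda\le\infty$. The same estimate, with $1-\chi\le E/\Lambda$, shows that the densities and the right side of Eq. (11) are within $C/\Lambda$ of their values at $\Lambda=\infty$.

The many-body statement is proved in Secs. IV C and IV D. We first describe its consequences, taking $\Lambda\to\infty$ after $h\to0$.

### B. Revivals

**Weak Zeeman field.** For $b=0$ there are no flips, and the two clouds oscillate rigidly:

$$
\rho_\sigma=\tfrac12\rho_0(\mathbf r-\sigma\kappa\sin t\,\mathbf e_x).
$$

Define the orbit average

$$
\bar\rho(\mathbf r,\mathbf p)=\int_0^{2\pi}\frac{dt}{2\pi}\,\rho_0(\mathbf r\cos t+\mathbf p\sin t).
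$$

Equation (6) gives $A_+\overline{A_-}=e^{-il\Theta/2}$ at $t=l\pi$, where

$$
\Theta=\pi g\,\big[\bar\rho(\mathbf r,\mathbf p+2\kappa\mathbf e_x)-\bar\rho(\mathbf r,\mathbf p-2\kappa\mathbf e_x)\big].
$$

This determines every helix through Eq. (11), and every revival through

$$
M_n(s)=\big\langle\cos(n\Theta+2\kappa p_xs)\big\rangle_f\qquad(b=0). \tag{15}
$$

The formula has the form of the dephasing representation of a Loschmidt echo [14].

For a Boltzmann gas,

$$
\bar\rho=\rho_0(0)\,e^{-(r^2+p^2)/4}\,I_0\big(\tfrac14|(\mathbf r+i\mathbf p)\cdot(\mathbf r+i\mathbf p)|\big).
$$

If $g\neq0$, then $\Theta$ is analytic, nonzero, and decays at large $|p_x|$. Hence $\partial_{p_x}^2\Theta\neq0$ almost everywhere. Van der Corput's lemma then gives $\sup_s|M_n(s)|\to0$ as $n\to\infty$, so the revivals die out.

A pancake at $T=0$ behaves differently, because its density $\rho_0=\pi(2-r^2)_+$ is a parabola. If $|z|\le\sqrt2-2\kappa$, both shifted orbits remain inside the cloud, and

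$$
\Theta=-2\pi\tilde g\,\kappa\,p_x
$$

exactly. This phase cancels in Eq. (15) at $s=\pi n\tilde g$. For $k_R<k_F/2$, where $k_F$ is the central Fermi wave number, these atoms form a fraction $(1-2k_R/k_F)^4$ of the gas. Therefore

$$
M_n(\pi n\tilde g)\ \ge\ 2\,(1-2k_R/k_F)^4-1\qquad\text{for all }n\text{ and }\tilde g. \tag{16}
$$

At small recoil, interactions shift the revivals in time but leave them almost complete.

**Both effects together.** Two different paths with the same index must each contain a complete long arc and a complete short arc. Such paths cannot occur within the first period.

For $t\le2\pi$, the distribution (10) is therefore independent of $g$. It starts from $f/2$ and is transported along the classical orbits. At $p_x=0$ it is reset by

$$
F_\sigma\to PF_\sigma+(1-P)F_{-\sigma}.
$$

With the resulting densities $\rho_\sigma$, and with $\mathbf r_\sigma(t)$ the orbit without flips,

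$$
M_1(s)=\mathrm{Re}\,\big\langle P(R_+)\,\overline{P(R_-)}\;e^{-ig\theta_b-2i\kappa p_xs}\big\rangle_f, \tag{17}
$$

$$
\theta_b=\int_0^{2\pi}dt\,\big[\rho_-(\mathbf r_+(t),t)-\rho_+(\mathbf r_-(t),t)\big].
$$

This is explicit for all $b$ and $g$.

Equation (17) shows that interactions can partly undo the effect of the Zeeman field. At $g=0$,

$$
\partial_gM_1(0)=\big\langle\theta_b\,\mathrm{Im}\big[P(R_+)\overline{P(R_-)}\big]\big\rangle_f .
$$

As $b\to0$, we have $\theta_b\to\theta_0=\Theta/g$ boundedly. Dominated convergence and the symmetry $\mathbf p\to-\mathbf p$ give

$$
\partial_gM_1(0)\big|_{g=0}=\frac{2\pi b^2}{\kappa}\left\langle\frac{\theta_0\;\mathbf 1_{R_+<\kappa}}{\sqrt{\kappa^2-R_+^2}}\right\rangle_f+o(b^2). \tag{18}
$$

For a Boltzmann gas, the transverse average of $\bar\rho$ is proportional to $e^{-y}I_0(y)$ with $y=(x^2+p_x^2)/4$. This decreases with $y$. The condition $R_+<\kappa$ forces $p_x<0$, so the coefficient in Eq. (18) is positive.

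Weak repulsion thus increases the magnetization at $t=2\pi$ when a weak Zeeman field is present. At $b=0$ it can only reduce it.

### C. The mean field

From now on $\Lambda$ is finite and $u$ is the solution of Eq. (14). The Hartree–Fock potential generated by $\gamma_*$ is $\mathrm{tr}\,\rho^h-\rho^h$. We show that

$$
\delta u\equiv\mathrm{tr}\,\rho^h-\rho^h-u\to0\quad\text{in }L^2(dt\,d\mathbf r). \tag{19}
$$

In particular, the exchange field disappears. Lemma 2(a) gives weak convergence, and two estimates make it strong.

The first estimate concerns the kernel

$$
\mathcal G_t(\mathbf r,\mathbf r')=\varepsilon\,\langle\mathbf r|e^{-(1/\Lambda+it/h)H_{\rm osc}}|\mathbf r'\rangle .
$$

Mehler's formula gives

$$
w(\mathbf r)\equiv\mathcal G_0(\mathbf r,\mathbf r)\le Ce^{-cr^2},\qquad |\mathcal G_t|\le C\min\big(1,\sqrt\varepsilon\,|\sin t|^{-d/2}\big). \tag{20}
$$

It also gives

$$
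\frac{|\mathcal G_t|^2}{\varepsilon}\to|\sin t|^{-d}\exp\Big[-\frac{r^2+r'^2-2\mathbf r\cdot\mathbf r'\cos t}{\Lambda\sin^2t}\Big], \tag{21}
$$

with Gaussian domination when $t$ stays away from $\pi\mathbb Z$. Unitarity gives $\int|\mathcal G_t|^2d\mathbf r'\le\varepsilon w(\mathbf r)$.

The second estimate compares $U$ with $U_0$ over short times:

$$
\delta(\tau)\equiv\limsup_{h\to0}\ \sup_{|t-t'|\le\tau}\sqrt\varepsilon\,\big\|\Pi\,[U(t,t')-U_0(t-t')]\big\|_{\rm HS}\to0\quad(\tau\to0). \tag{22}
$$

To prove it, first drop $V$, at a cost $C\tau$. The operator $\varepsilon\Pi^2$ is an integral of coherent-state projectors with a Gaussian weight. For a packet with no crossing within time $\tau$, Eq. (8) shows that the two evolutions differ only by the phase $\lambda$, which tends to zero with $\tau$. The weight of the remaining packets also tends to zero. Dominated convergence gives Eq. (22).

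Now divide time into intervals $I=[t_0,t_0+\tau]$ with $\tau<1$. On each, replace $U(t,t_0)$ by $U_0(t-t_0)$. By Eqs. (20) and (22), this changes $\rho^h(\cdot,t)$ by at most $C\delta(\tau)+o(1)$ in $L^2(d\mathbf r)$.

After this replacement, each function $e^{i(\sigma-\sigma')\kappa x/h}\rho^h_{\sigma\sigma'}$ has the form

$$
(\mathcal DB)(\mathbf r,t)=\varepsilon\,\langle\mathbf r|\,S_tBS_t^\dagger\,|\mathbf r\rangle,\qquad S_t=e^{-[1/2\Lambda+i(t-t_0)/h]H_{\rm osc}},
$$

for an operator $B$ with $\sqrt\varepsilon\,\|B\|_{\rm HS}\le C$. With this norm on $B$, the operator $\mathcal D\mathcal D^\dagger$ on $L^2(I\times\mathbb R^d)$ has kernel $|\mathcal G_{t-t'}|^2/\varepsilon$.

By Schur's test, the part of this kernel with $|t-t'|<\tau'$ has operator norm at most $C\tau'$. By Eq. (21), the rest converges in Hilbert–Schmidt norm. So $\mathcal D\mathcal D^\dagger$ converges in norm to a compact operator, and the functions $\mathcal DB$ are precompact in $L^2$ along any sequence $h\to0$.

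Since $\delta(\tau)$ can be made arbitrarily small, the same holds for the original functions. Their weak convergence is therefore strong, which proves Eq. (19).

### D. Corrections to the mean field

It remains to compare $\gamma_*$ with the exact $\gamma$. We represent the initial state as the vacuum of a doubled Fock space [15], with

$$
\psi(\xi)=a\big(\sqrt{1-\gamma_0}\,\xi\big)+a'^\dagger\big(\overline{\sqrt{\gamma_0}\,\xi}\big).
$$

Let $\mathcal N$ count the $a$ and $a'$ quanta. In the interaction picture with respect to $U(t)$, define

$$
c_\sigma(\mathbf r,t)=\sqrt\varepsilon\;\psi\big(U(t)^\dagger\Pi|\mathbf r,\sigma\rangle\big)=\alpha_\sigma+\beta_\sigma^\dagger,
$$

where $\alpha_\sigma$ and $\beta_\sigma$ are annihilation operators. The state starts from the vacuum and obeys

$$
i\dot\Phi=\mathcal H_I\Phi,\qquad \mathcal H_I=\frac g\varepsilon\int d\mathbf r\,\big[c_+^\dagger c_-^\dagger c_-c_+-c^\dagger uc\big].
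$$

Put $\nu(t)=\varepsilon\langle\mathcal N\rangle_{\Phi(t)}$. Normal ordering a bounded one-body observable $B$ produces number-conserving terms, and pair terms whose kernels have Hilbert–Schmidt norm at most $\|B\|\sqrt N$. Hence

$$
\varepsilon\,|\mathrm{tr}\,B(\gamma-\gamma_*)|\le C\|B\|\,(\nu+\sqrt\nu). \tag{23}
$$

We must show that $\nu\to0$.

**Basic bounds.** Every nonzero anticommutator of the $\alpha$, $\beta$ and their adjoints is, up to complex conjugation, a kernel

$$
\Gamma=\varepsilon\,\langle\mathbf r,\sigma|\Pi U(t)\,B\,U(t')^\dagger\Pi|\mathbf r',\sigma'\rangle,\qquad B=\gamma_0\ \text{or}\ 1-\gamma_0 .
$$

Since $\Pi$ and $B$ are contractions,

$$
\|\alpha\|^2,\ \|\beta\|^2\le w(\mathbf r),\qquad \int d\mathbf r\,\alpha^\dagger\alpha,\ \int d\mathbf r\,\beta^\dagger\beta\le\varepsilon\mathcal N, \tag{24}
$$

$$
\|\Gamma\|_{\rm op}\le\varepsilon,\qquad \int|\Gamma|^2d\mathbf r'\le\varepsilon w(\mathbf r). \tag{25}
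$$

The last bound also holds with $\mathbf r$ and $\mathbf r'$ exchanged.

We need one more estimate. Let $\Delta_I$ be the largest value, among these kernels, of

$$
\frac1{\varepsilon\tau^2}\int_I\!dt\int_I\!dt'\iint|\Gamma|^4\,d\mathbf r\,d\mathbf r' .
$$

Then

$$
\limsup_{h\to0}\Delta_I\le C\delta(\tau)^2. \tag{26}
$$

Indeed, $|\Gamma|\le C$, so by Eq. (22) replacing $U(t,t_0)$ with $U_0(t-t_0)$ costs at most $C\delta(\tau)^2+o(1)$. The kernel then becomes $\langle e_{\mathbf r,t},\xi\rangle$. Here $\xi$ depends only on $(\mathbf r',t')$ and satisfies $\|\xi\|^2\le w(\mathbf r')$. The overlaps of the vectors $e_{\mathbf r,t}$ have modulus $|\mathcal G|$.

Applying Schur's test to these overlaps, with the maximizing $\mathbf r$ chosen at each time, gives

$$
\int_I\sup_{\mathbf r}|\langle e_{\mathbf r,t},\xi\rangle|^2\,dt\le C\int_{-\tau}^{\tau}\sup|\mathcal G_t|\,dt\to0
$$

by Eq. (20). Bounding the other two powers of $\Gamma$ with Eq. (25) proves Eq. (26).

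**Growth of $\nu$.** We have $\dot\nu=i\varepsilon\langle[\mathcal H_I,\mathcal N]\rangle$. Put $\mathcal H_I$ in normal order. By Wick's theorem its quadratic part is $(g/\varepsilon)\int:\!c^\dagger\,\delta u\,c\!:$, which contributes at most $C\|\delta u(\cdot,t)\|_2\sqrt\nu$.

By Eq. (24), each quartic term containing both a creation and an annihilation operator contributes at most $C\nu$. The only other terms are

$$
\mathcal S(t)=\int d\mathbf r\;\alpha_+^\dagger\alpha_-^\dagger\beta_-^\dagger\beta_+^\dagger
$$

and its adjoint. Therefore

$$
\nu(t)\le C\int_0^t\nu\,dt'+C\|\delta u\|_{L^2}^2+C\Big|\int_0^t\langle\mathcal S(t')\rangle_{\Phi(t')}\,dt'\Big|. \tag{27}
$$

The term $\mathcal S$ describes collisions. It is small only after averaging in time.

**Averaging.** First, $\|[\mathcal H_I(t'),\mathcal S(t)]\|\le C$ for all $t,t'$. To see this, commute the two integrands by anticommuting their factors. Every resulting term contains at least one $\Gamma$.

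- A term with one $\Gamma$ has the form $\iint\Gamma\,B_1(\mathbf r)B_2(\mathbf r')$, with $\int\|B_i\|^2\le C$. Its norm is at most $C\varepsilon$, by the operator bound in Eq. (25).
- A term with two or more is bounded by $C\iint|\Gamma||\Gamma'|\le C\varepsilon$.

This factor $\varepsilon$ cancels the prefactor of $\mathcal H_I$.

For $t,t'\in I$, we may thus evaluate $\mathcal S(t)$ in the state $\Phi(t')$ with error $C\tau$. With $\bar{\mathcal S}=\tau^{-1}\int_I\mathcal S\,dt$,

$$
\int_I\langle\mathcal S(t)\rangle_{\Phi(t)}\,dt=\int_I\langle\bar{\mathcal S}\rangle_{\Phi(t')}\,dt'+O(\tau^2). \tag{28}
$$

Next, expand the factor $\alpha_+$ in an orthonormal set of modes $a_k$. This gives $\bar{\mathcal S}^\dagger=\sum_kB_ka_k$, where each $B_k$ is cubic in annihilation operators. The Cauchy–Schwarz inequality yields

$$
|\langle\bar{\mathcal S}\rangle|^2\le\frac\nu\varepsilon\sum_k\langle\{B_k,B_k^\dagger\}\rangle .
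$$

The sum over $k$ supplies one kernel $\Gamma$. In the normal-ordered anticommutator, the terms with no further contraction cancel, because $B_k$ is odd.

Terms with one or two further contractions contain at least two kernels, a creation operator on the left, and an annihilation operator on the right. Schur's test with Eqs. (24) and (25) bounds them by $C\varepsilon\nu$. The fully contracted terms are at most $C\varepsilon\Delta_I$, by Hölder's inequality. Hence

$$
|\langle\bar{\mathcal S}\rangle|\le C(\nu+\Delta_I). \tag{29}
$$

Insert Eqs. (28) and (29) into Eq. (27). A final incomplete interval contributes at most $C\tau$, since $\|\mathcal S\|\le C$. Gronwall's inequality, with Eqs. (19) and (26), gives

$$
\limsup_{h\to0}\ \sup_t\nu(t)\le C\,[\tau+\delta(\tau)^2].
$$

The constant does not depend on $\tau$, so letting $\tau\to0$ shows that $\nu\to0$ uniformly in time. Equation (23) then transfers Lemma 2(b,c) to the exact dynamics. This completes the proof of the theorem. ∎

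## V. Summary and Conclusions

We have extended the analytic solution of the spin-orbit quench to a gas with both a Zeeman field and interactions, at any temperature. For a large cloud, every revival and every helix is given by Eq. (11), with amplitudes determined by a self-consistent quantum walk. Equations (13), (15) and (17) are explicit cases.

The solution identifies $\sqrt{\omega k_Rv}$ as the Zeeman scale at which the revivals disappear. It shows that interactions act through Hartree phases, while exchange and collisions drop out. It also shows that a zero-temperature pancake with small recoil keeps its revivals for any ratio of mean-field energy to trap frequency.

The result is a limit theorem, and we have not obtained a rate of convergence in $h$. Statements about large $n$ or $\tilde g$, and the removal of the regulator, refer to limits taken after $h\to0$.

The simulations of Ref. [3] used the much weaker coupling $\tilde\alpha=\kappa/\sqrt h=0.25$, whereas the experimental values of Sec. II give $\tilde\alpha\approx13$. Our solution does not cover that weak-coupling regime, in which exchange-driven spin waves and a residual magnetization were found. Unequal Rashba and Dresselhaus couplings also remain open.
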